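\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nearly optimal tensor-network representation of quench dynamics in the two-dimensional Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projected entangled pair states (PEPS) reproduce the correlation spreading measured after a quench of a two-dimensional Mott insulator, but the evidence is numerical and limited to short times. Rigorous estimates must allow for the accumulation of bosons, and in two dimensions they give a bond dimension $D$ with $\ln D$ cubic in the time $t$. Here we prove that $\ln D$ linear in $Jt$ suffices up to logarithmic factors, where $J$ is the hopping strength. The bound is independent of the interaction and assumes no cutoff on the occupation numbers. It holds in every dimension, even for driven Bose-Hubbard systems in which information spreads faster than ballistically. In the thermodynamic limit, $\ln D=O(Jt\ln^2Jt)$ gives the single-particle and density-density correlations at all distances to any fixed accuracy. We also prove a linear lower bound on $\ln D$ for approximating the state, so that the power of $t$ is optimal among bounds uniform in the interaction.
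\end{abstract}

\maketitle

\section{Introduction}

Ultracold bosons in optical lattices make it possible to watch correlations spread through an isolated quantum system~\cite{cheneau,takasu}. Checking such experiments on a classical computer is hard beyond one dimension. Kaneko and Danshita~\cite{kaneko} did so for the square-lattice Bose-Hubbard model, using the infinite-lattice version (iPEPS) of projected entangled pair states (PEPS)~\cite{peps}. With bond dimensions $D\le9$, they reproduced the measured correlations after a quench from the Mott insulator and extracted propagation velocities. Their simulations reach times of about $0.4\hbar/J$ to $0.9\hbar/J$, with a numerically chosen cutoff on the occupation numbers. They inferred that the evolved states are only moderately entangled, and left open how this changes with time. An entropy estimate would not settle the question of representability, because an area law in two dimensions does not imply an efficient PEPS~\cite{ge}.

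For bounded interactions the answer is known. Write $T=Jt/\hbar$, and let $\tilde O$ hide factors polylogarithmic in $T$, the number of sites $N$, and the inverse error $1/\epsilon$. Cluster expansions give $\ln D=O(T\ln(NT/\epsilon))$ for $T\ge1$ in any dimension $d$~\cite{hastings,kliesch,molnar,alhambra}, and sharper bounds exist for the rank across a single cut~\cite{kaa,mackay}. Bosonic chains at finite density are also comparable to spin chains in simulation cost~\cite{yin}. For $d\ge2$, bosons behave differently. Kuwahara, Vu, and Saito~\cite{kvs} justified an occupation cutoff $\tilde O(T^d)$ and proved a light cone of radius $\tilde O(T^d)$. They also attained this radius with a protocol that collects the bosons on a line. Elgart and Lemm~\cite{elgart} recently gave a shorter proof of the light cone. Since the cutoff multiplies the norm of the hopping terms, it leads to $\ln D=\tilde O(T^{d+1})$, which is also the circuit depth obtained in Ref.~\cite{kvs}. We know of no better published bound on $D$ for $d\ge2$.

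In this paper, we lower the exponent from $d+1$ to $1$ and show that it cannot be lowered further. The proof rests on two facts. First, the total number of hops in a region of side $T$ is as small as it would be at uniform density. Second, a PEPS need not store a hop at the site where it occurs, so the hops of a crowded region can be spread over the tensors of its surroundings. For the first step we adapt the sparse expansion of Moln\'ar \emph{et al.}~\cite{molnar} to unbounded hopping. For the second we use balanced decomposition trees and fat-trees from the theory of circuit layout~\cite{bhatt,leiserson}. The main work is to bisect an arbitrary hopping history cheaply, and to make one fixed network count every history exactly once.

\section{Results}

\subsection{Model}

We set $\hbar=1$ and take a hypercubic lattice with $N=L^d$ sites and open or periodic boundaries. The Hamiltonian is
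\begin{equation}
\hat H(t)=-\sum_{\langle ij\rangle}\left[J_{ij}(t)\hat a_i^\dagger\hat a_j+\mathrm{H.c.}\right]+\sum_i\hat V_i(t),
\qquad |J_{ij}(t)|\le J.
\label{eq:H}
\end{equation}
Here $\hat V_i(t)$ is any real function of the occupations $\hat n_j=\hat a_j^\dagger\hat a_j$ within distance $r_0$ of site $i$. All time dependence is piecewise continuous. The standard Bose-Hubbard model has $J_{ij}=J$ and $\hat V_i=U\hat n_i(\hat n_i-1)/2-\mu\hat n_i$. Equation~\eqref{eq:H} also covers the finite-time ramp of Refs.~\cite{takasu,kaneko}, trap potentials, and the accelerating protocol of Ref.~\cite{kvs}.

We denote the propagator by $\hat{\mathcal U}(t)$. For an integer $\nu\ge1$, $\hat P_\nu$ projects onto the states with $n_i\le\nu$ at every site. The Mott quench is the evolution $|\Psi(t)\rangle=\hat{\mathcal U}(t)\bigotimes_i|n_i=1\rangle$. Constants, including those in $O(\cdot)$, depend only on $d$, $r_0$, and $\nu$.

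\subsection{Quench starting from the Mott insulator: Upper bound on the bond dimension}

We state the main result for a projected entangled pair operator (PEPO).

\begin{theorem}\label{th:main}
Let $0<\epsilon\le1/2$, and put
\begin{equation}
T=Jt,\qquad \lambda=\ln(N/\epsilon),\qquad \tau=2+T+\lambda^{1/(d+1)}.
\end{equation}
If $L\ge\tau$, there is a number-conserving PEPO $\hat\Phi$ on the same lattice such that
\begin{equation}
\|[\hat{\mathcal U}(t)-\hat\Phi]\hat P_\nu\|\le\epsilon,
\qquad \ln D\le C\,\tau\lambda\ln\tau .
\label{eq:main}
\end{equation}
In particular, $|\Psi(t)\rangle$ is within $\epsilon$ in norm of a PEPS with this bond dimension.
\end{theorem}

The projector restricts only the initial state, and $C$ does not depend on the size or sign of the interaction. For $T\ge\lambda^{1/(d+1)}$, Eq.~\eqref{eq:main} exceeds the cluster-expansion bound for spins only by the factor $\ln\tau$.

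The system size drops out for the quantities computed in Ref.~\cite{kaneko}. Normalized per pair of sites, they are
\begin{equation}
C^{\rm sp}_{\bm r}=\frac1{2N}\sum_i\langle\hat a_i^\dagger\hat a_{i+\bm r}+\mathrm{H.c.}\rangle,
\qquad
C^{\rm dd}_{\bm r}=\frac1N\sum_i\langle\hat n_i\hat n_{i+\bm r}\rangle-1.
\end{equation}

\begin{corollary}\label{co:ipeps}
Consider the Mott quench in the standard model with any $U$. Let $0<\epsilon\le1/2$ and $\lambda_0=\ln[(2+T)/\epsilon]$. There is an iPEPS with a unit cell of side $L_0=e^{O(\lambda_0)}$ and
\begin{equation}
\ln D=O\big((T+\lambda_0^{1/(d+1)})\lambda_0^2\big)
\end{equation}
that reproduces $C^{\rm sp}_{\bm r}(t)$ and $C^{\rm dd}_{\bm r}(t)$ within $\epsilon$ for all $\bm r\ne0$ simultaneously. This holds on every periodic lattice whose side is a multiple of $L_0$, and hence in the thermodynamic limit.
\end{corollary}

At fixed accuracy, bond dimension $D$ therefore suffices up to $Jt$ of order $\ln D/(\ln\ln D)^2$. The cutoff argument gives about $(\ln D)^{1/3}$ on the square lattice. The guarantee is the same in the moderate interaction region and at the critical coupling as in the two limits.

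\subsection{Optimality of the linear growth}

\begin{theorem}\label{th:lower}
Let the lattice be periodic, and let $|\Phi\rangle$ be a normalized PEPS with bond dimension $D$.

(a) For the Mott quench in the standard model with $U=0$, $T\ge1$, and $L\ge16T$ a power of two,
\begin{equation}
|\langle\Phi|\Psi(t)\rangle|^4\le2\exp\left[-N\left(c_0-\frac{2\ln D}{T}\right)\right],
\qquad c_0=\frac1{8\cdot10^5}.
\label{eq:lower}
\end{equation}

(b) Let $d\ge2$, let $k\ge1$ be an integer, and let $L\ge4k$ be a multiple of four. For every $U$, there are an initial Fock state with $n_i\le1$ and a hopping protocol of duration $T=(k+1/4)\pi$ whose final state $|\Psi\rangle$ obeys $|\langle\Phi|\Psi\rangle|^2\le(D^2/2^k)^{L^{d-1}}$.
\end{theorem}

In both cases the fidelity tends to zero with the system size unless $\ln D$ is at least of order $T$. For a small fixed error and $L$ polynomial in $T$, subject to the conditions above, the worst-case bond dimension thus satisfies
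\begin{equation}
c\,T\le\ln D\le C'\,T\ln^2T
\end{equation}
at large $T$, with positive constants $c$ and $C'$.

\section{Conclusions}

We have proved that Bose-Hubbard quench dynamics has a PEPS representation with $\ln D=\tilde O(Jt)$, and that the exponent is optimal. This extends the representability observed in Ref.~\cite{kaneko} to all times and interaction strengths. It also separates the cost of a tensor network from the speed of information. In two dimensions a signal can travel a distance of order $T^2$~\cite{kvs}, while $\ln D$ stays nearly linear in $T$.

The theorems concern representation. They do not show that the network can be contracted efficiently or that the simple update finds it. The constants are too large to certify data at $D\le9$, and we obtain no new values of the propagation velocities. Two questions remain open here. One is a linear lower bound for the undriven Mott quench at fixed $U\ne0$. The other is whether the logarithms can be removed from Eq.~\eqref{eq:main}, which at fixed time is quasipolynomial in $N/\epsilon$.

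\section{Methods}

The first four subsections prove Theorem~\ref{th:main}. We work on the finite-dimensional space of at most $\nu N$ bosons. Let $\ell$ be the power of two in $(\tau/2,\tau]$. Divide each axis into intervals with lengths in $[\ell,2\ell)$, and call the products of these intervals \emph{blocks}.

\subsection{Expansion in hopping histories}

As in Ref.~\cite{kvs}, we use the interaction picture. With $\hat\Theta(t)=\int_0^t\sum_i\hat V_i(t')dt'$, we have $\hat{\mathcal U}=e^{-i\hat\Theta(t)}\hat{\mathcal U}_{\rm I}$. The generator of $\hat{\mathcal U}_{\rm I}$ is the sum over directed bonds $x\to y$ of
\begin{equation}
\hat h_{x\to y}(t')=-J_{yx}(t')\,e^{i\hat\Theta(t')}\hat a_y^\dagger\hat a_xe^{-i\hat\Theta(t')},
\qquad J_{yx}=J_{xy}^*.
\end{equation}
This operator acts within distance $\rho=2r_0+1$ of $x$.

Divide $[0,t]$ into $R=\lceil C_0N^6/\epsilon\rceil$ equal steps. A \emph{slot} is a pair consisting of a step and a directed bond. Number the slots $m=1,\dots,M$, with earlier steps first. For slot $m$, let $x_m\to y_m$ be its bond, let its \emph{support} $S_m$ be the ball of radius $\rho$ about $x_m$, and let $\hat g_m=-i\int\hat h_{x_m\to y_m}dt'$, integrated over its step. Since $\hat\Theta$ commutes with the occupations,
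\begin{equation}
\|\hat g_m\|\le\frac{\nu NT}R,\qquad
|\langle\chi|\hat g_m|\chi\rangle|\le\frac T{2R}\langle\chi|\hat n_{x_m}+\hat n_{y_m}|\chi\rangle .
\label{eq:g}
\end{equation}

Set $\xi=56d\ell$ and $\eta=(4ed\nu N^2T+\xi\nu N)/R$. Since $T,\ell\le N$, we can choose $C_0$ so that $R\eta^2\le\epsilon/8$. In one step, both the exact propagator and $\prod(1+\hat g_m)$ differ from $1+\sum\hat g_m$ by at most $e^\eta-1-\eta\le\eta^2$. Hence
\begin{equation}
\hat G=(1+\hat g_M)\cdots(1+\hat g_1)=\sum_{\omega\subseteq\{1,\dots,M\}}\hat g_\omega
\end{equation}
obeys $\|\hat G-\hat{\mathcal U}_{\rm I}\|\le(1+2\eta^2)^R-1\le\epsilon/2$. Here $\hat g_\omega$ is the ordered product over the \emph{history} $\omega$.

For a block $Q$, let $k_Q(\omega)$ count the slots $m\in\omega$ with $x_m\in Q$. Let $\hat G_K$ be the sum over histories with $k_Q\le K$ for all $Q$.

\begin{lemma}\label{le:sparse}
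There is an integer constant $\kappa$ such that $K=\kappa\ell^{d+1}$ gives $\|(\hat G-\hat G_K)\hat P_\nu\|\le\epsilon/2$.
\end{lemma}

\begin{proof}
Fix a nonempty family $\mathcal S$ of blocks, with union $X$. Let $\hat G(z)=\sum_\omega\hat g_\omega\prod_Qz_Q^{k_Q(\omega)}$, where $|z_Q|=2$ for $Q\in\mathcal S$ and $z_Q=1$ otherwise. This is the product $\hat G$ with each $\hat g_m$ multiplied by the variable $z_m$ of the block containing $x_m$. We control it with a weighted number operator, of the kind used in particle-transport bounds~\cite{faupin,elgart}:
\begin{equation}
\hat F=\sum_i\phi_i\hat n_i,\qquad \phi_i=e^{-\operatorname{dist}(i,X)/\xi},\qquad c_u=\xi(1-u/R).
\end{equation}

Conjugation by $e^{c_u\hat F}$ turns $z_m\hat g_m$ into $\zeta_m\hat g_m$, where $\zeta_m=z_me^{c_u(\phi_y-\phi_x)}$ and $x\to y$ is the bond of $m$. The exponent has modulus at most $\max(\phi_x,\phi_y)\le1$. If $x\notin X$, then $|\zeta_m-1|\le2\max(\phi_x,\phi_y)$. If $x\in X$, then $\phi_x=1$ and $|\zeta_m-1|\le2e+1<7$. Neighboring weights differ by less than a factor of two, so in both cases $|\zeta_m-1|\le14\min(\phi_x,\phi_y)$.

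The sum of the $\hat g_m$ in one step is anti-Hermitian. Writing $\operatorname{Re}$ for the Hermitian part, Eq.~\eqref{eq:g} gives
\begin{equation}
\operatorname{Re}\sum_{m\in\text{step }u}\zeta_m\hat g_m
=\operatorname{Re}\sum_{m\in\text{step }u}(\zeta_m-1)\hat g_m
\le\frac{28dT}R\hat F\le\frac\xi R\hat F .
\label{eq:diss}
\end{equation}
Thus $\hat Y=\sum\zeta_m\hat g_m-\xi\hat F/R$ has $\operatorname{Re}\hat Y\le0$ and $\|\hat Y\|\le\eta$, and so $\|1+\hat Y\|^2\le1+\eta^2$.

Let $\hat G_u(z)$ be the factor of $\hat G(z)$ belonging to step $u$. Then
\begin{equation}
e^{c_u\hat F}\hat G_u(z)e^{-c_{u-1}\hat F}=\Big[\prod_{m\in\text{step }u}(1+\zeta_m\hat g_m)\Big]e^{-\xi\hat F/R}
\end{equation}
differs from $1+\hat Y$ by at most $\eta^2$, so its norm is at most $1+2\eta^2$. Multiplying over $u=1,\dots,R$ gives $\|\hat G(z)e^{-\xi\hat F}\|\le2$. Since $\sum_i\phi_i=O(\ell^d|\mathcal S|)$,
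\begin{equation}
\|\hat G(z)\hat P_\nu\|\le2e^{\nu\xi\sum_i\phi_i}\le2e^{C_1\ell^{d+1}|\mathcal S|}.
\end{equation}

Apply Cauchy's coefficient estimate in each $z_Q$ with $Q\in\mathcal S$, and use $\sum_{k>K}2^{-k}=2^{-K}$. The sum of $\hat g_\omega\hat P_\nu$ over histories with $k_Q>K$ for all $Q\in\mathcal S$ then has norm at most $2\theta^{|\mathcal S|}$, where $\theta=2^{-K}e^{C_1\ell^{d+1}}$. Inclusion-exclusion over $\mathcal S$, as in Refs.~\cite{kliesch,molnar}, yields
\begin{equation}
\|(\hat G-\hat G_K)\hat P_\nu\|\le2[(1+\theta)^N-1].
\end{equation}
Because $\ell^{d+1}\ge\max(1,2^{-d-1}\lambda)$, a large constant $\kappa$ makes $\theta\le\epsilon/(8N)$, which proves the lemma.
\end{proof}

We take $\hat\Phi=e^{-i\hat\Theta(t)}\hat G_K\hat P_\nu$. It conserves the boson number and has the required error. It remains to write it exactly as a PEPO. The difficulty is that the $K$ hops of a block may sit on a few bonds, whose positions depend on the history.

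\subsection{Diagrams}

A \emph{wire} $(i,m,m',n)$, with $0\le m<m'\le M+1$ and $0\le n\le\nu N$, records that site $i$ holds $n$ bosons between slots $m$ and $m'$. An \emph{event} consists of a slot $m$ and, for each $i\in S_m$, an incoming wire $(i,m^-,m,n_i^-)$ and an outgoing wire $(i,m,m^+,n_i^+)$. The labels $m^\pm$ may depend on $i$. The weight of the event is the matrix element $\langle n^+|\hat g_m|n^-\rangle$ on $S_m$. An event has at most $\Delta=2(2\rho+1)^d$ wires. Wires and events can be written with $O(\lambda)$ bits.

Given Fock states $|n\rangle$ and $|n'\rangle$, each site also has two \emph{terminals}. The initial one has an outgoing wire $(i,0,m,n_i)$, and the final one has an incoming wire $(i,m',M+1,n_i')$. For a collection $E$ of events and terminals, define the formal sum
\begin{equation}
\partial E=\sum(\text{outgoing wires})-\sum(\text{incoming wires}).
\end{equation}
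A \emph{diagram} is a multiset of events together with a choice of all terminals, such that the total formal sum vanishes.

Consider the wires at one site $i$ of a diagram, and match each outgoing wire with an identical incoming one. The resulting directed graph has one source and one sink, and every other vertex has one incoming and one outgoing edge. It has no cycle, since slots increase along wires. It is therefore a single path through all events whose support contains $i$. It follows that the events have distinct slots, and that for each $m_0\le M$ exactly one wire at $i$ satisfies $m\le m_0<m'$.

A diagram is thus the same as a history with a choice of intermediate occupations. Inserting resolutions of the identity gives
\begin{equation}
\langle n'|\hat G_K|n\rangle=\sum_{\text{diagrams with all }k_Q\le K}\ \prod_{\text{events}}\text{weight}.
\label{eq:diagrams}
\end{equation}
For a set $E$ of events in a diagram, call a wire \emph{open} if exactly one of its ends is in $E$. The number $b(E)$ of open wires equals the number of terms in $\partial E$.

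\subsection{Hierarchical division of a diagram}

Fix a diagram in Eq.~\eqref{eq:diagrams}. We first divide its events among the blocks. The block boundaries themselves may be crowded, so we move them, in the manner of ball-carving graph decompositions~\cite{linial}.

For $0\le\sigma<\ell$, let $Q^\sigma$ be the set of sites within maximum-norm distance $\sigma$ of $Q$. An event \emph{straddles} $Q^\sigma$ if its support meets both $Q^\sigma$ and its complement. Let $\sigma_Q$ be the smallest $\sigma$ that minimizes the number of straddling events. Fix an ordering of the blocks. The \emph{owner} of a site is the first $Q$ for which $Q^{\sigma_Q}$ contains it. Let $E_Q$ be the set of events whose site $x_m$ is owned by $Q$.

\begin{lemma}\label{le:root}
We have $|E_Q|\le3^dK$ and $b(E_Q)=O(\ell^d)$.
\end{lemma}

\begin{proof}
The set $Q^{\sigma_Q}$ meets at most $3^d$ blocks, which gives the first claim. Only $O(K)$ events can straddle some $Q^\sigma$, and each does so for at most $2\rho$ values of $\sigma$. Hence $O(K/\ell)=O(\ell^d)$ events straddle $Q^{\sigma_Q}$.

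The open wires of $E_Q$ lie on $O(\ell^d)$ sites, so $O(\ell^d)$ of them end at terminals. Any other open wire joins two events with different owners and overlapping supports. The owner is then not constant on one of these supports. If $Q'$ is the first owner occurring there, that event straddles $Q'^{\sigma_{Q'}}$. There are $O(1)$ possible blocks $Q'$, and each event has at most $\Delta$ wires.
\end{proof}

We next bisect each $E_Q$ repeatedly. Put
\begin{equation}
\kappa'=3^d\kappa,\qquad k_*=(d+1)\log_2\ell,\qquad s_k=2^{\lceil k/(d+1)\rceil},
\end{equation}
so that $|E_Q|\le\kappa'2^{k_*}$. A set $E$ at level $k$, with $1\le k\le k_*$, is divided by the following rule, in which $s=s_k$. The rule combines grid shifting~\cite{hochbaum} with the necklace bisection used in Refs.~\cite{bhatt,leiserson}.

\begin{enumerate}
\item Fix a division of each axis into intervals with lengths in $[s,2s)$, and call their products \emph{cells}. Translate the cells by $(\sigma,\dots,\sigma)$ modulo $L$, where $0\le\sigma<s$. Mark an event if its support meets more than one cell. Use the smallest $\sigma$ that minimizes the number of marked events in $E$.

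\item Order $E$ lexicographically by the \emph{key} (index of the cell containing $x_m$, slot $m$). Let $h=\lfloor|E|/2\rfloor$. For $0\le j\le h$, let $A_j$ consist of the events of ranks $j+1,\dots,j+h$. Let $f(j)$ count the open wires of $E$ that end in $A_j$.

\item Let $\bar f=[f(0)+f(h)]/2$. The interval $[0,h]$ has the property that $\bar f$ lies weakly between the values of $f$ at its ends. Split it at its midpoint, rounded down. Keep the left half if it has this property, and otherwise the right half, which then has it. Repeat until the length is at most one. With $j_*$ the left end, the two parts are $A_{j_*}$ and $E\setminus A_{j_*}$.
\end{enumerate}

\begin{lemma}\label{le:split}
If $|E|\le\kappa'2^k$, each part $E'$ satisfies $|E'|\le\kappa'2^{k-1}$ and $b(E')\le b(E)/2+C_2s_k^d$.
\end{lemma}

\begin{proof}
Each part has at most $\lceil|E|/2\rceil$ events, which gives the first claim. Cell boundaries are at least $s$ apart, so an event is marked for at most $2\rho d$ shifts. The chosen shift therefore marks at most $2\rho d|E|/s=O(s^d)$ events, where we used $2^k\le s^{d+1}$.

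Consider the wires joining an initial segment of the ordering to the rest of $E$. Those that touch a marked event number $O(s^d)$. If neither end is marked, both supports lie in the cell containing the site of the wire. This must be the cell of the last event of the segment, and the wire must satisfy $m\le m_0<m'$, where $m_0$ is the slot of that event. There is one such wire per site, hence at most $(2s)^d$ in all. Since $A_{j_*}$ is the difference of two initial segments, $O(s^d)$ wires join the two parts.

It remains to count the open wires inherited from $E$. The sets $A_0$ and $A_h$ are disjoint and omit at most one event, so $b(E)-\Delta\le2\bar f\le b(E)$. Also $|f(j+1)-f(j)|\le\Delta$, so $|f(j_*)-\bar f|\le\Delta$. Each part thus inherits at most $b(E)/2+2\Delta$ open wires.
\end{proof}

The rule assigns a set $E_v$ to every node $v$ of a complete binary tree, with $E_Q$ at level $k_*$ and at most $\kappa'$ events at each leaf, at level $0$. Let $\alpha=d/(d+1)$. For a sufficiently large constant $B$, which we take to be a power of two, every node at level $k$ obeys
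\begin{equation}
b(E_v)\le B\,2^{\alpha k}\le Bs_k^d .
\label{eq:capacity}
\end{equation}
At the root this is Lemma~\ref{le:root}. Since $s_k^d\le2^d2^{\alpha k}$, Lemma~\ref{le:split} carries it from $k$ to $k-1$ provided that $B(2^{-\alpha}-1/2)\ge2^dC_2$. Such a $B$ exists because $\alpha<1$. Neither the shape of the tree nor the bound~\eqref{eq:capacity} depends on the diagram.

\subsection{Construction of the tensors}

We specify the tensors by a communication procedure, in the spirit of the automaton picture of tensor networks~\cite{crosswhite}. Suppose that each site holds some data, with a weight depending on these data and on its physical indices. Neighboring sites exchange messages of fixed lengths in a fixed order. Each message is a function of what the sender holds and has already received. At the end, each site accepts or rejects.

Let the virtual index of a bond be the list of all messages on it. Define an entry of the local tensor as the sum of the weights of those local data for which the site sends the listed messages and accepts. For given data on all sites, induction on the order of the messages shows that exactly one assignment of virtual indices is consistent. The contracted network is therefore the sum of the product of weights over all data accepted at every site. Moreover, $\log_2D$ is the largest number of bits sent through a bond.

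\emph{Placement of the trees.} Assign to the root of the tree of $Q$ a cube of side $\ell$ inside $Q$. Suppose that a node at level $(d+1)j$, with $j\ge1$, has a cube of side $2^j$. Give the same cube to its descendants at the next $d$ levels. Distribute its $2^{d+1}$ descendants at level $(d+1)(j-1)$ over the $2^d$ subcubes of half the side, two to each. A node at level $k$ then has a cube of side $s_k$, and a leaf has a single site. Each site lies in the cubes of at most $2^d\ell/s_k$ nodes of level $k$.

\emph{Data.} Each leaf of the tree of $Q$ holds an arbitrary set of at most $\kappa'$ events with $x_m\in Q^{\ell-1}$. Each site also holds its two terminals, whose occupations are the physical indices, with $n_i\le\nu$. The weight of a site is the product of the weights of the events stored there. For such data, let $E_v$ denote the multiset of events stored below node $v$.

We store a formal sum of wires as a \emph{record}, meaning a list of distinct wires with nonzero integer coefficients. All coefficients below are $O(K)$, so an entry has $O(\lambda)$ bits.

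\begin{lemma}\label{le:add}
Let two records be stored in a cube of side $s=2^j$, each with at most $B$ entries per site. With $O(s\lambda)$ bits per bond, the sites can store their sum in the same way if it has at most $Bs^d$ entries, and reject otherwise.
\end{lemma}

\begin{proof}
We use bitonic sorting on a mesh~\cite{batcher,thompson}. Pad the records with blanks and number the $2Bs^d=2^q$ places in binary. For $0\le p<dj$, bit $p$ is bit $\lfloor p/d\rfloor$ of coordinate number $p\bmod d$. The remaining $O(1)$ bits select a place within the site. The bitonic sorter has $q-p$ rounds that compare places differing in bit $p$. Such a round is local if $p\ge dj$. Otherwise it exchanges entries over a distance $2^{\lfloor p/d\rfloor}$ along an axis. The number of entries crossing any bond is thus $O(\sum_{p<dj}(q-p)2^{p/d})=O(s)$.

After sorting by wire, each wire occupies at most two places, and these are consecutive. Compare all consecutive places, add the coefficients of equal wires, and erase zeros. Route each comparison inside the smallest dyadic subcube containing both places. Every subcube serves $O(1)$ comparisons, so a bond carries $O(1+j)$ entries. Finally, sort again with blanks last, and reject if an entry lies beyond the first $Bs^d$ places. These places comprise exactly $B$ per site.
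\end{proof}

The sites now run three tests.

\emph{Test 1: the data form a diagram.} Each leaf forms its record $\partial E_v$, which fits if we take $B\ge\Delta\kappa'$. Each higher node adds the records of its children by Lemma~\ref{le:add}, rejecting on overflow. Each block $Q$ then copies into its cube its own terminals and the root records of the $O(1)$ trees that can contain wires on its sites. This takes $O(1)$ translations of cubes over distances $O(\ell)$ along the axes, at $O(\ell\lambda)$ bits per bond. The block discards the wires on sites outside $Q$ and adds the rest, using Lemma~\ref{le:add} with a larger constant so that no overflow occurs. It rejects unless the sum is zero.

\emph{Test 2: the roots are correct.} For each $Q$, the number $k_Q$ and the numbers of events straddling each of the $\ell$ sets $Q^\sigma$ are sums over leaves within distance $O(\ell)$. Add these counts along a spanning tree of that neighborhood. Reject if $k_Q>K$, and broadcast $\sigma_Q$ over the neighborhood. Each leaf can now find the owners of its events, and rejects if one of them differs from its own block. This costs $O(\ell\lambda)$ bits per bond.

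\emph{Test 3: the bisections are correct.} Each node $v$ at level $k\ge1$ evaluates the bisection rule for $E_v$, using a spanning tree of its cube. Adding $s_k+1$ counts gives $|E_v|$ and the shift, which are broadcast. The key of a given rank is found by binary search. This takes $O(\lambda)$ rounds, each broadcasting one bit and adding one count of $O(k)$ bits. Once the bounding keys of $A_j$ are known, $f(j)$ is a count over the stored record $\partial E_v$. Indeed, the sign of an entry tells which end lies in $E_v$, and the slot of that end determines its key. The rule needs $O(k)$ values of $f$. Finally the bounding keys of $A_{j_*}$ are broadcast. Leaves below the first child check that their events lie in $A_{j_*}$, and leaves below the second child check that theirs do not. The cost is $O((s_k+k^2)\lambda)=O(s_k\lambda)$ bits per bond of the cube.

All searches are padded to a fixed number of rounds. Their outcome on data that fail Test 1 is immaterial.

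Suppose that all sites accept. By Tests 1 and 2, the data form a diagram with all $k_Q\le K$, and the tree of $Q$ holds $E_Q$. By Test 3 and induction from the root, every leaf holds the set prescribed by the bisection rule. Conversely, take any diagram in Eq.~\eqref{eq:diagrams} and distribute it by that rule. It fits in the leaves, causes no overflow by Eq.~\eqref{eq:capacity}, and passes all tests. Accepted data are therefore in one-to-one correspondence with the terms of Eq.~\eqref{eq:diagrams}, with the same weights. The network equals $\hat G_K\hat P_\nu$.

To include $e^{-i\hat\Theta(t)}$, each site sends its final occupation to all sites within distance $r_0$, and site $i$ multiplies its weight by $\exp(-i\int_0^tV_i\,dt')$. This costs $O(\lambda)$ bits per bond. Adding all contributions,
\begin{equation}
\log_2D\le O(\ell\lambda)+\sum_{k=1}^{k_*}\frac{2^d\ell}{s_k}\,O(s_k\lambda)=O(\ell\lambda\ln\ell).
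\end{equation}
This proves Theorem~\ref{th:main}.\hfill$\square$

\subsection{Correlation functions in the thermodynamic limit}

We prove Corollary~\ref{co:ipeps} by tiling, as is done for bounded interactions in Ref.~\cite{alhambra}. Put $\bar T=2+T$. Let $\hat H'$ be $\hat H$ with the bonds between cubic tiles of side $L_0$ removed. The next two estimates hold for both Hamiltonians.

Let $Z$ be any pair of sites and $\hat n_Z$ their total occupation. Define $\hat F$ as before, now with $X=Z$ and $\xi$ a large constant times $\bar T$. Let $c(t')=2-t'/t$. Conjugation by $e^{c\hat F}$ multiplies a hopping term by a factor $\zeta$ with $|\zeta-1|=O(\min(\phi_x,\phi_y)/\xi)$. As in Eq.~\eqref{eq:diss}, the generator of $e^{c(t')\hat F}|\Psi(t')\rangle$ has Hermitian part at most $[O(J/\xi)-1/t]\hat F\le0$. The norm of this vector does not increase, and so
\begin{equation}
\|e^{\hat n_Z}\Psi(t')\|\le e^{2\sum_i\phi_i}\le e^{C_3\bar T^d},\qquad 0\le t'\le t.
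\label{eq:moment}
\end{equation}

Let $\hat O$ be $(\hat a_i^\dagger\hat a_j+\mathrm{H.c.})/2$ or $\hat n_i\hat n_j$, with $Z=\{i,j\}$. It commutes with $\hat n_Z$ and obeys $|\hat O|\le\hat n_Z^2$. Let $Y$ be the set of sites within distance $R_0$ of $Z$. We make three replacements, following the truncation strategy of Ref.~\cite{kvs}.
\begin{enumerate}
\item Restrict $\hat O$ to $n_Z\le q$, so that its norm is at most $q^2$. By Eq.~\eqref{eq:moment}, its expectation changes by at most $e^{2C_3\bar T^d-q}$.
\item Restrict the hopping term of each bond touching $Y$ to at most $q$ bosons on that bond. By Duhamel's formula and Eq.~\eqref{eq:moment}, the state changes by $O(\bar TR_0^de^{C_3\bar T^d-q/2})$.
\item Drop all terms not contained in $Y$. The bond terms touching $Y$ have norm at most $Jq$, so the Lieb-Robinson bound with arbitrary on-site terms~\cite{nrss} applies to the evolution inside $Y$, with velocity $O(Jq)$. The other terms outside $Y$ commute with the observable evolved inside $Y$. Duhamel's formula then bounds the change of the expectation by $O(q^3\bar TR_0^de^{C_4q\bar T-R_0})$.
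\end{enumerate}
Take $R_0=\lceil(C_4+1)q\bar T\rceil$, with $q$ a large constant times $\bar T^d+\ln(1/\epsilon)$. The total change in $\langle\hat O\rangle$ is then at most $\epsilon/4$.

If $Y$ contains no removed bond, $\hat H$ and $\hat H'$ lead to the same truncated problem, and their expectations differ by at most $\epsilon/2$. For every $\bm r$, the remaining pairs $\{i,i+\bm r\}$ form a fraction $O(R_0/L_0)$ of all translates. Their expectations are $O(\bar T^{2d})$ by Eq.~\eqref{eq:moment}. They contribute at most $\epsilon/4$ when $L_0$ is a large constant times $R_0\bar T^{2d}/\epsilon$.

Finally, apply Theorem~\ref{th:main} to one open tile, with an error equal to a small constant times $\epsilon/L_0^{2d}$. The condition $L_0\ge\tau$ holds, and $\lambda=O(\lambda_0)$. Normalize the PEPS and repeat it periodically. Each tile holds exactly $L_0^d$ bosons, so $\hat O$ has norm at most $4L_0^{2d}$ on the one or two tiles that it meets. This last replacement costs at most $\epsilon/4$.\hfill$\square$

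\subsection{Lower bounds}

For Theorem~\ref{th:lower}(a) we follow Kagamihara \emph{et al.}~\cite{kagamihara}. They wrote the purity of free bosons as a permanent and obtained conditions for a volume law from an inequality of Berkowitz and Devlin~\cite{berkowitz}. This inequality states that an $n\times n$ complex matrix with $\|W\|\le1$ satisfies
\begin{equation}
|\operatorname{per}W|\le2\exp[-n(1-h_\infty)^2/10^5],
\label{eq:per}
\end{equation}
where $h_\infty$ is the mean over rows of the largest modulus in the row. We choose a subsystem for which $h_\infty\le3/4$.

Let $w$ be the power of two in $(T/2,T]$. Let $A$ consist of the sites whose first coordinate modulo $2w$ is less than $w$. These stripes are bounded by $N/w$ bonds. Let $u$ be the one-particle propagator and $P=u^\dagger1_Au$. The purity is the expectation of the swap of $A$ between two copies, which gives
\begin{equation}
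\operatorname{Tr}\hat\rho_A^2=\operatorname{per}W,\qquad
W=\begin{pmatrix}1-P&P\\P&1-P\end{pmatrix}.
\end{equation}
Since $P$ is a projector, $W$ is unitary and $|P_{ij}|\le1/2$ for $i\ne j$. Hence $h_\infty=1/2+N^{-1}\sum_i|P_{ii}-1/2|$.

The function $P_{ii}-1/2$ is the convolution of $1_A-1/2$ with $|u_{i0}|^2$. The former contains only the wave numbers $p=\pi j/w$, $1\le j<2w$, along the first axis. At such a wave number, the Fourier multiplier is
\begin{equation}
\frac1L\sum_{k}e^{iz\sin(k+p/2)}=\sum_{l\in\mathbb Z}\mathcal J_{lL}(z)e^{ilLp/2},
\qquad z=4T\sin(p/2)\in[4,4T].
\end{equation}
Here $k$ runs over the lattice momenta and $\mathcal J_n$ is a Bessel function. We have $|\mathcal J_0(z)|\le\sqrt{2/(\pi z)}<0.4$, and $|\mathcal J_{\pm n}(z)|\le(z/2)^n/n!\le(e/8)^n$ for $n\ge L\ge16T$. The multiplier thus has modulus below $1/2$.

By Parseval's identity, the mean of $(P_{ii}-1/2)^2$ is at most $1/16$, so $h_\infty\le3/4$. Equation~\eqref{eq:per} with $n=2N$ gives $\operatorname{Tr}\hat\rho_A^2\le2e^{-c_0N}$. The Schmidt rank of $|\Phi\rangle$ is at most $\chi=D^{N/w}$. Its fidelity is at most the sum of the $\chi$ largest eigenvalues of $\hat\rho_A$, and hence at most $(\chi\operatorname{Tr}\hat\rho_A^2)^{1/2}$. This is Eq.~\eqref{eq:lower}.

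For part (b), place one boson on each site $x$ whose first two coordinates are even. A hopping pulse of duration $\pi/(4J)$ puts it in an equal superposition of $x$ and $x+\bm e_2$. Then apply $2k$ pulses of duration $\pi/(2J)$ to alternating sets of bonds along $\bm e_1$, in the rows with odd second coordinate. They carry the second component to $x+\bm e_2+2k\bm e_1$. No site or active bond ever holds two bosons, so $U$ has no effect. The final state is a product of Bell pairs, and $kL^{d-1}$ of them join the half $0\le x_1<L/2$ to its complement. The Schmidt spectrum is flat, with rank $2^{kL^{d-1}}$. This cut has $2L^{d-1}$ bonds, and the stated bound follows.\hfill$\square$

\section{Data availability}

The results are analytical. No numerical or experimental data were generated.

\end{document}
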